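\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Stable homotopy by cutting down supports]{Quasi-coherent sheaves and axiomatic stable homotopy: a proof by cutting down supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{cosa}[thm]{}
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
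\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
\newcommand{\T}{\boldsymbol{\mathsf{T}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\qc}{\mathsf{qc}}
\newcommand{\qct}{\mathsf{qct}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\rshom}{\R\mathcal{H}\mathit{om}}
\newcommand{\dhom}{\boldsymbol{\mathcal{H}}\mathsf{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Alonso, Jerem\'{\i}as, P\'erez and Vale showed that the derived category of quasi-coherent sheaves on a quasi-compact semi-separated scheme is a unital algebraic stable homotopy category. We give a simpler proof. The substantial point, that perfect complexes generate, is obtained without the Thomason--Neeman localization theorem and without gluing complexes: we start from a complex that is defined everywhere and cut down its support by taking cones. Adding one classical gluing step, we also recover the companion theorem for noetherian formal schemes.
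\end{abstract}

\maketitle

\section*{Introduction}

Many triangulated categories in algebra and topology carry a tensor product, an internal hom, and a supply of dualizable objects from which all the others are built. Hovey, Palmieri and Strickland \cite{hps} turned these features into the axioms of a \emph{stable homotopy category}, and Strickland \cite{str} raised the case of quasi-coherent sheaves on a non-affine scheme. Alonso, Jerem\'{\i}as, P\'erez and Vale settled it in \cite[Corollaries 4.9 and 4.10]{ajpv}: \emph{if $X$ is a quasi-compact semi-separated scheme, then the derived category $\D(\A_\qc(X))$ of quasi-coherent sheaves is a unital algebraic stable homotopy category.}

The difficulty lies in showing that perfect complexes generate. For this, \cite{ajpv} refers to Neeman's proof of \cite[Proposition 2.5]{Ngd}. That proof, like all the later ones known to us (see \cite[Theorem 3.1.1]{bb}, \cite[Theorem 6.8]{rou}, \cite{hr} and \cite[Tag 09IS]{sp}), takes a perfect complex on an open subset and extends it over one affine open subset at a time. At each stage one shows that the complex on the overlap is a direct summand of one that extends, removes an obstruction in $K_0$ by adding a shift, and glues. This rests on the extension theorem of Thomason and Trobaugh \cite[\S 5]{tt}, or on its abstract form, Neeman's localization theorem \cite{Ntty}.

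In this paper we show that it is enough to extend \emph{morphisms}. We prove that a morphism from a perfect complex to a complex supported on a closed subset $Z$ with quasi-compact complement factors through a perfect complex supported on $Z$. The proof is an induction on the number of affine open subsets needed to cover $Z$. The induction hypothesis allows us to extend certain endomorphisms, and their cones cut the support down to $Z$. No theorem on direct summands, no Verdier quotient, no homotopy colimit and no description of the compact objects is needed, and a complex is only ever extended by zero. The factorization statement is a known consequence of the work just cited, and the individual devices are old; they are credited at the end of Section~\ref{cutting}. What we have not found elsewhere is the induction that makes the extension theorem unnecessary.

For schemes we quote three things: the formalism of derived categories of ringed spaces, the description of $\D_\qc$ of an affine scheme, and Brown representability. No result of \cite{ajpv} is used.

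The paper is arranged as follows. The first section states the axioms and the quoted results. The second contains some routine consequences of the Mayer--Vietoris triangle, among them the only use of semi-separatedness. The third contains the new argument. In the fourth we deduce the axioms from generation and reach the main result, Corollary~\ref{main}.

The last section recovers the companion result \cite[Corollary 6.19]{ajpv} for noetherian formal schemes, with no separation hypothesis. There the structure sheaf need not belong to the category under study, so there is no global complex to start from, and we do use the classical gluing step.

\section{The axioms}

Here we fix the terminology and state the results that are taken for granted in the case of schemes.

\begin{cosa}\label{axioms}
A triangulated subcategory is \emph{localizing} if it is closed under coproducts. An object $E$ is \emph{compact} if $\Hom(E,-)$ commutes with coproducts. In a symmetric closed category with unit $S$ and internal hom $\dhom$, an object $E$ is \emph{strongly dualizable} if the canonical map $\dhom(E,S) \otimes F \to \dhom(E,F)$ is an isomorphism for all $F$. Following \cite[Definition 1.1.4]{hps}, a \emph{stable homotopy category} is a category $\T$ such that:
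\begin{enumerate}
\item \label{tri} $\T$ is triangulated;
\item \label{scl} $\T$ has a symmetric closed structure compatible with the triangulation, in the sense of \cite[Definition A.2.1]{hps};
\item \label{sdg} some set of strongly dualizable objects lies in no proper localizing subcategory of $\T$;
\item \label{cop} $\T$ has all coproducts;
\item \label{brw} every contravariant functor from $\T$ to abelian groups that takes triangles to exact sequences and coproducts to products is representable.
\end{enumerate}
It is \emph{algebraic} if the objects in (\ref{sdg}) can be chosen compact, and \emph{unital algebraic} if moreover the unit is compact.
\end{cosa}

\begin{cosa}\label{brown}
\textbf{Brown representability}. Let $\T$ be a triangulated category with coproducts. A collection of objects \emph{generates} $\T$ if every nonzero object receives a nonzero map from a shift of one of them. Suppose that a set of compact objects generates $\T$. Then this set lies in no proper localizing subcategory, axiom (\ref{brw}) holds, and every triangulated functor out of $\T$ that preserves coproducts has a right adjoint \cite[Lemma 3.2, Theorems 3.1 and 4.1]{Ngd}. The adjoint is again triangulated \cite[Lemma 5.3.6]{Ntc}.
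\end{cosa}

\begin{cosa}\label{ringed}
\textbf{Ringed spaces}. Let $X$ be a locally ringed space and $\D(X)$ the unbounded derived category of all $\CO_X$-modules. It has coproducts. The derived tensor product, which we write $\otimes$, and $\rshom$ make it a symmetric closed category, compatibly with the triangulation (\cite{S}, \cite[\S 1.5, Chapter 2 and (3.5.2)]{LDC}). For $\CF \in \D(X)$, the sheaf $\CH^i(\CF)$ is associated to the presheaf
\[
U \longmapsto \h^i(U,\CF) = \Hom(\CO_U[-i], \CF|_U).
\]
We say that $\CF$ \emph{vanishes} on $U$ if $\CF|_U = 0$ in $\D(U)$.

For an open embedding $j \colon U \to X$, restriction has a right adjoint $\R j_*$, whose formation commutes with restriction to open subsets of $X$. Put
\[
L_U\CF := \R j_*(\CF|_U).
\]
The unit $\CF \to L_U\CF$ is an isomorphism on $U$, and $L_U\CF$ vanishes on an open subset $V$ whenever $\CF$ vanishes on $U \cap V$. There is a Mayer--Vietoris triangle
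\begin{equation}\label{mv}
L_{U \cup V}\CF \lto L_U\CF \oplus L_V\CF \lto L_{U \cap V}\CF \overset{+}{\lto},
\end{equation}
natural in $\CF$ \cite[Tag 08BV]{sp}.

A complex is \emph{perfect} if it is locally isomorphic, in the derived category, to a bounded complex of free modules of finite rank. Perfect complexes form a triangulated subcategory of $\D(X)$. If $\CP$ is perfect, then so is $\CP^\vee := \rshom(\CP,\CO_X)$, and the canonical map
\begin{equation}\label{dual}
\CP^\vee \otimes \CF \lto \rshom(\CP,\CF)
\end{equation}
is an isomorphism \cite[Tag 08DQ]{sp}. In particular, $\Hom(\CP,\CF) = \h^0(X, \CP^\vee \otimes \CF)$.
\end{cosa}

\begin{cosa}\label{affine}
\textbf{Affine schemes}. For a scheme $X$, let $\A_\qc(X)$ be the category of quasi-coherent sheaves and $\D_\qc(X) \subset \D(X)$ the localizing subcategory of complexes with quasi-coherent homology. If $V = \spec(A)$, then $M \mapsto \widetilde{M}$ and $\R\Gamma(V,-)$ are quasi-inverse equivalences between $\D(A) = \D(\A_\qc(V))$ and $\D_\qc(V)$ \cite[Tag 06Z0]{sp}.

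Hence $\Gamma(V,-)$ computes $\R\Gamma(V,-)$ on any complex of quasi-coherent sheaves, $\h^i(V,-)$ commutes with coproducts on $\D_\qc(V)$, and
\begin{equation}\label{loc}
\h^i(V,\CF)_g = \h^i(D(g),\CF) \qquad (g \in A,\ \CF \in \D_\qc(V)).
\end{equation}
Since $M \mapsto \widetilde{M}$ commutes with derived tensor products, $\D_\qc(X)$ is closed under $\otimes$ for every scheme $X$.
\end{cosa}

\section{Finite coverings and semi-separated schemes}

The results of this section are well known; compare \cite[Corollary 5.5]{BN}, \cite[\S 1]{Ngd} and \cite[Appendix]{ajpv2}. We include the proofs to show that they do not depend on the existence of generators.

\begin{cosa}\label{cover}
Let $U = U_1 \cup \dots \cup U_n$ be a union of open subsets of $X$ and let $\CF \in \D(X)$. Then $L_U\CF$ belongs to the smallest triangulated subcategory containing the complexes $L_W\CF$, where $W$ runs over the intersections of one or more of the $U_i$. This follows by induction on $n$ from (\ref{mv}), applied to $U_1$ and $U_2 \cup \dots \cup U_n$.
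\end{cosa}

\begin{cosa}\label{push}
A scheme $X$ is \emph{semi-separated} if the intersection of any two affine open subsets is affine. Let $v \colon V \to X$ be the inclusion of an affine open subset in such a scheme. Then $v$ is an affine map, so $v_* \colon \A_\qc(V) \to \A_\qc(X)$ is exact. Moreover, $v_*\CM \to \R v_*\CM$ is an isomorphism for every complex $\CM$ of quasi-coherent sheaves on $V$. Indeed, on homology it is the sheafification of
\[
\h^i(\Gamma(V \cap V', \CM)) \lto \h^i(V \cap V', \CM),
\]
which is bijective for every affine open subset $V' \subset X$ by \ref{affine}.
\end{cosa}

\begin{lem}\label{routine}
Let $X$ be a quasi-compact quasi-separated scheme.
\begin{enumerate}
\item \label{rj} If $j \colon U \to X$ is the inclusion of a quasi-compact open subset, then $\R j_*$ takes $\D_\qc(U)$ into $\D_\qc(X)$.
\item \label{pc} Perfect complexes are compact in $\D_\qc(X)$.
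\item \label{set} Perfect complexes form a set, up to isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{rj}) we may assume that $X$ is affine. Let $\CG \in \D_\qc(U)$ and $\CF = \R j_*\CG$, so that $\CF \cong L_U\CF$. By \ref{affine} and \ref{push}, $L_W\CF \in \D_\qc(X)$ for every affine open subset $W \subset U$. Now apply \ref{cover} to a finite affine covering of $U$.

For (\ref{pc}), by (\ref{dual}) it suffices to see that $\h^*(X,-)$ commutes with coproducts on $\D_\qc(X)$. Consider the open subsets $U$ for which $\h^*(U,-)$ does so. They include the affine ones. By (\ref{mv}), the five lemma and the induction of \ref{cover}, they include $U_1 \cup \dots \cup U_n$ as soon as they include all intersections of one or more of the $U_i$. So they include the quasi-compact open subsets of any affine open subset, and then $X$ itself.

For (\ref{set}), consider the set of complexes $\R w_*\CE$, where $w \colon W \to X$ is the inclusion of an open subset and $\CE$ is a bounded complex with terms of the form $\CO_W^r$. The smallest triangulated subcategory containing this set is essentially small, and by \ref{cover} it contains every perfect complex.
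\end{proof}

\begin{prop}\label{equiv}
If $X$ is a quasi-compact semi-separated scheme, the natural functor $\bi \colon \D(\A_\qc(X)) \to \D_\qc(X)$ is an equivalence.
\end{prop}

\begin{proof}
Let $v$ and $\CM$ be as in \ref{push}, and let $\CF \in \D(\A_\qc(X))$. The adjunction between the exact functors $v^*$ and $v_*$ on quasi-coherent sheaves passes to derived categories, and $\bi v_*\CM \cong \R v_*\CM$. Thus restriction to $V$ identifies the map
\[
\Hom(\CF, v_*\CM) \lto \Hom(\bi\CF, \bi v_*\CM)
\]
with $\Hom_{\D(\A_\qc(V))}(\CF|_V,\CM) \to \Hom_{\D(V)}(\CF|_V,\CM)$, which is bijective by \ref{affine}. The alternating \v{C}ech resolution for a finite affine covering builds every object of $\D(\A_\qc(X))$ from objects of the form $v_*\CM$ by finitely many cones. Hence $\bi$ is fully faithful.

Its essential image is therefore triangulated. For $\CG \in \D_\qc(X)$ it contains $L_V\CG$ for every affine open subset $V$, by \ref{affine} and \ref{push}. By \ref{cover} it contains $\CG$.
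\end{proof}

\section{Cutting down supports}\label{cutting}

In this section $X$ is a quasi-compact quasi-separated scheme, and all complexes have quasi-coherent homology.

\begin{defn}
A quasi-compact open subset $U \subset X$ is \emph{good} (in $X$) if every morphism $\CP \to \CN$ in $\D_\qc(X)$, with $\CP$ perfect and $\CN$ vanishing on $U$, factors through a perfect complex that vanishes on $U$.
\end{defn}

We are going to prove that every quasi-compact open subset is good. First we note that morphisms extend from a good open subset, after a change of the source outside it.

\begin{lem}\label{extend}
Let $U \subset X$ be good, let $\CP, \CF \in \D_\qc(X)$ with $\CP$ perfect, and let $a \colon \CP|_U \to \CF|_U$ be a morphism. There are a perfect complex $\CP'$ on $X$ and morphisms $s \colon \CP' \to \CP$ and $b \colon \CP' \to \CF$ such that $s|_U$ is an isomorphism and $b|_U = a \circ s|_U$.
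\end{lem}

\begin{proof}
Complete the unit to a triangle $\CF \xrightarrow{\eta} L_U\CF \to \CN \overset{+}{\to}$. Then $\CN$ vanishes on $U$, and it lies in $\D_\qc(X)$ by Lemma~\ref{routine}(\ref{rj}). Let $\tilde{a} \colon \CP \to L_U\CF$ be adjoint to $a$. The composite $\CP \to L_U\CF \to \CN$ factors through a morphism $\CP \to \CK$, where $\CK$ is perfect and vanishes on $U$. Choose a triangle $\CP' \xrightarrow{s} \CP \to \CK \overset{+}{\to}$. Then $\CP'$ is perfect and $s|_U$ is an isomorphism. As $\tilde{a}s$ becomes zero in $\CN$, we have $\tilde{a}s = \eta b$ for some $b$. Restrict this equality to $U$.
\end{proof}

\begin{lem}\label{cut}
Let $U \subset X$ be good and let $\xi \colon \CP \to \CN$ be any morphism in $\D_\qc(X)$ with $\CP$ perfect. If $c$ is an endomorphism of $\CP|_U$ with $\xi|_U \circ c = 0$, then $\xi$ factors through a perfect complex on $X$ whose restriction to $U$ is isomorphic to $\cone(c)$.
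\end{lem}

\begin{proof}
Choose a triangle $\CF \xrightarrow{h} \CP \xrightarrow{\xi} \CN \overset{+}{\to}$. Then $c = h|_U \circ a$ for some $a \colon \CP|_U \to \CF|_U$. Take $\CP'$, $s$ and $b$ as in Lemma~\ref{extend}. Since $\xi h b = 0$, the morphism $\xi$ factors through the cone of $hb \colon \CP' \to \CP$, which is perfect. On $U$ we have $hb = cs$, with $s$ invertible.
\end{proof}

\begin{thm}\label{good}
Every quasi-compact open subset $U$ of a quasi-compact quasi-separated scheme $X$ is good.
\end{thm}

\begin{proof}
Write $X = U \cup V_1 \cup \dots \cup V_n$ with the $V_i$ affine and open. We use induction on $n$, for all pairs $(X,U)$ at once. Let $\xi \colon \CP \to \CN$ be a morphism with $\CP$ perfect and $\CN|_U = 0$. If $n = 0$, then $\CN = 0$ and there is nothing to prove. Let $n \geq 1$.

\emph{Step 1: we may assume that the $V_i$ cover $X$.} Let $Y = V_1 \cup \dots \cup V_n$, with inclusion $j \colon Y \to X$. Suppose that $\xi|_Y$ factors through a perfect complex $\CK$ on $Y$ that vanishes on $U \cap Y$. The complex $\R j_*\CK$ is $\CK$ on $Y$ and zero on $U$, so it is perfect. The unit $\CN \to L_Y\CN$ is an isomorphism on $Y$, and also on $U$, where both sides vanish. So $\xi$ factors as
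\[
\CP \lto L_Y\CP \lto \R j_*\CK \lto L_Y\CN \cong \CN.
\]
We may therefore replace $(X,U)$ by $(Y, U \cap Y)$.

Now put $V = V_1 = \spec(A)$ and $W = U \cup V$. The complements of $V$ and of $W$ are covered by $V_2, \dots, V_n$. By induction, \emph{both $V$ and $W$ are good}.

\emph{Step 2: we may assume that $\CP$ vanishes on $U \cap V$.} Write $U \cap V = D(g_1) \cup \dots \cup D(g_r)$ with $g_k \in A$, and let $g$ be one of the $g_k$. The morphism $\xi|_V$ is an element of the $A$-module $\h^0(V, \CP^\vee \otimes \CN)$. By (\ref{loc}), the localization of this module at $g$ is zero. Hence $g^m\,\xi|_V = 0$ for some $m$. Apply Lemma~\ref{cut} to the good open subset $V$ and $c = g^m \cdot \id$. It factors $\xi$ as $\CP \to \CP_1 \to \CN$, where $\CP_1$ is perfect and $\CP_1|_V \cong \cone(c)$. Thus $\CP_1$ vanishes on $D(g)$, and also on every open subset of $V$ on which $\CP$ vanishes. Replace $\xi$ by $\CP_1 \to \CN$. Doing this for $g_1, \dots, g_r$ in turn, we arrive at $\CP|_{U \cap V} = 0$.

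\emph{Step 3: conclusion.} For a complex $\CF$ that vanishes on $U \cap V$, the triangle (\ref{mv}) gives a natural decomposition
\[
\CF|_W \cong (L_U\CF)|_W \oplus (L_V\CF)|_W.
\]
Let $c_\CF$ be the projector onto the first summand. It is the identity on $U$, because the second summand vanishes there. This applies to both $\CP$ and $\CN$, and $c_\CN = 0$ because $L_U\CN = 0$. By naturality,
\[
\xi|_W \circ c_\CP = c_\CN \circ \xi|_W = 0.
\]
Apply Lemma~\ref{cut} to the good open subset $W$ and $c = c_\CP$. It factors $\xi$ through a perfect complex whose restriction to $U$ is the cone of an identity map, hence zero.
\end{proof}

\begin{cor}\label{gen}
For a quasi-compact quasi-separated scheme $X$, the perfect complexes generate $\D_\qc(X)$.
\end{cor}

\begin{proof}
If $\CF \neq 0$, then $\h^i(V,\CF) \neq 0$ for some $i$ and some affine open subset $V$. So there is a nonzero morphism $a \colon \CO_X[-i]|_V \to \CF|_V$. Since $V$ is good, Lemma~\ref{extend} gives a morphism from a perfect complex to $\CF$ that is nonzero on $V$.
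\end{proof}

\begin{ex}
To see why Step 3 is needed, take $X = \mathbf{P}^1_K$ over a field $K$ with its two standard charts, $V = \spec(K[t])$ and $U = X \setminus \{0\}$. Let $\xi$ be the map from $\CO_X$ onto the residue field at $0$. Multiplication by $t$ on $V$ extends to $\CO_X(-d\cdot\infty) \to \CO_X$ for every $d \geq 1$, and Lemma~\ref{extend} gives no control on $d$. For $d > 1$ the cone is supported at $0$ and $\infty$. The unwanted part at $\infty$ is a direct summand, and Step 3 removes it.
\end{ex}

\begin{rem}
Lemma~\ref{extend} is the usual argument with fractions; compare \cite[Lemma 2.5]{Ntty}. Over $V$, Step 2 is the Koszul construction of B\"okstedt and Neeman \cite[\S 6]{BN}. Splitting an object along a disconnected support is a standard device, studied in general by Balmer \cite{bal}. Taking the cone of a projector is the familiar way of producing $\CE \oplus \CE[1]$ in Thomason's theorem. The difference here is that these operations are applied to a complex that is already defined on all of $X$.
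\end{rem}

\section{Closed structure and strongly dualizable generators}

The passage from generation to the axioms is formal. We state it in a way that also covers formal schemes. The formula for the internal hom is the one used in \cite[1.2]{AJSB} and \cite[\S 3]{ajpv}.

\begin{prop}\label{formal}
Let $X$ be a locally ringed space and $\T \subset \D(X)$ a localizing subcategory that is closed under $\otimes$ and under tensoring with perfect complexes. Suppose that
\begin{enumerate}
\item[(a)] there are $\CS \in \T$ and $\epsilon \colon \CS \to \CO_X$ such that $\epsilon \otimes \CF$ is an isomorphism for all $\CF \in \T$;
\item[(b)] $\T$ is generated by a set of compact objects of $\T$ that are perfect complexes.
\end{enumerate}
Then $\T$ is an algebraic stable homotopy category with product $\otimes$ and unit $\CS$.
\end{prop}

\begin{proof}
Axioms (\ref{tri}) and (\ref{cop}) of \ref{axioms} hold by hypothesis. By \ref{brown}, axiom (\ref{brw}) holds and the inclusion $\T \to \D(X)$ has a triangulated right adjoint $Q$.

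The associativity and symmetry isomorphisms of $\D(X)$, with the unit isomorphisms given by (a), make $\T$ a symmetric monoidal category. Put
\[
\dhom(\CF,\CG) := Q\,\rshom(\CF,\CG).
\]
For $\CE, \CF, \CG \in \T$ we have
\[
\Hom(\CE, \dhom(\CF,\CG)) \cong \Hom(\CE, \rshom(\CF,\CG)) \cong \Hom(\CE \otimes \CF, \CG).
\]
Both bifunctors inherit their exactness in each variable from $\D(X)$, as $Q$ is triangulated. The coherence diagrams and the sign rule for shifts are inherited too; for the diagrams involving a unit isomorphism one uses naturality with respect to $\epsilon$. This proves (\ref{scl}).

Let $\CP$ be one of the generators in (b). By (\ref{dual}), $\rshom(\CP,\CG) \cong \CP^\vee \otimes \CG$ already lies in $\T$ for $\CG \in \T$, so it agrees with $\dhom(\CP,\CG)$. The canonical map $\dhom(\CP,\CS) \otimes \CF \to \dhom(\CP,\CF)$ is thereby identified with
\[
\id \otimes \epsilon \otimes \id \colon \CP^\vee \otimes \CS \otimes \CF \lto \CP^\vee \otimes \CF,
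\]
an isomorphism by (a). Thus the generators are strongly dualizable and compact. By \ref{brown} they satisfy (\ref{sdg}).
\end{proof}

\begin{thm}\label{qcqs}
For a quasi-compact quasi-separated scheme $X$, the category $\D_\qc(X)$ is a unital algebraic stable homotopy category.
\end{thm}

\begin{proof}
Apply Proposition~\ref{formal} with $\CS = \CO_X$. Closure under $\otimes$ was noted in \ref{affine}. Condition (b) holds by Lemma~\ref{routine} and Corollary~\ref{gen}. The unit is perfect, hence compact.
\end{proof}

\begin{cor}\label{main}
For a quasi-compact semi-separated scheme $X$, the category $\D(\A_\qc(X))$ is a unital algebraic stable homotopy category.
\end{cor}

\begin{proof}
Transport the structure of Theorem~\ref{qcqs} along the triangulated equivalence of Proposition~\ref{equiv}.
\end{proof}

\begin{rem}
This is the structure of \cite{ajpv}: in both cases the product corresponds under $\bi$ to the derived tensor product of $\D(X)$, and the product determines the internal hom.
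\end{rem}

\section{The case of formal schemes}

Let $\FX$ be a noetherian formal scheme with ideal of definition $\CI$. For an $\CO_\FX$-module $\CF$, let $\varGamma'_\FX\CF$ be the subsheaf of sections locally killed by a power of $\CI$, and call $\CF$ \emph{torsion} if $\varGamma'_\FX\CF = \CF$. Let $\D_\qct(\FX) \subset \D(\FX)$ consist of the complexes with quasi-coherent torsion homology. A \emph{torsion perfect} complex is a perfect complex that lies in $\D_\qct(\FX)$.

\begin{cosa}\label{facts}
We quote the following foundational facts.
\begin{enumerate}
\item[(a)] $\D_\qct(\FX)$ is a localizing subcategory of $\D(\FX)$ closed under $\otimes$. It contains $\CS := \R\varGamma'_\FX\CO_\FX$, and the natural map $\CS \otimes \CF \to \CF$ is an isomorphism for all $\CF \in \D_\qct(\FX)$ (\cite[Corollary 5.1.3 and Proposition 5.2.1]{dfs}, \cite[1.1 and 1.2]{AJSB}).
\item[(b)] Let $A$ be an $I$-adic noetherian ring and $\kappa \colon \FV = \spf(A) \to \spec(A)$ the completion map. The exact functors $\kappa_*$ and $\kappa^*$ are quasi-inverse equivalences between $\D_\qct(\FV)$ and the subcategory of $\D_\qc(\spec(A))$ of complexes vanishing outside $V(I)$ \cite[Proposition 5.2.4]{dfs}.
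\item[(c)] For an open embedding $j \colon \FU \to \FX$, the functor $\R j_*$ takes $\D_\qct(\FU)$ into $\D_\qct(\FX)$ \cite[Proposition 5.2.6]{dfs}.
\end{enumerate}
We also need a general fact about a triangulated category $\T$ with coproducts, due to Ravenel and Neeman.
\begin{enumerate}
\item[(d)] If an essentially small triangulated subcategory of $\T$ consists of compact objects and generates $\T$, then every compact object of $\T$ is a direct summand of one of its objects (\cite[Lemma 2.2]{Ntty}; see \cite[Theorem 2.1.2 and Lemma 2.2.2]{bb}).
\end{enumerate}
\end{cosa}

\begin{cosa}\label{transfer}
Tensoring with a perfect complex preserves $\D_\qct(\FX)$, as one checks locally by induction on the length of a free complex. By (b) and \ref{affine}, $\R\Gamma(\FV,-)$ identifies $\D_\qct(\FV)$ with the subcategory of $\D(A)$ of complexes with $I$-power torsion homology, commutes with coproducts, and satisfies (\ref{loc}). So the proof of Lemma~\ref{routine} shows that torsion perfect complexes are compact in $\D_\qct(\FX)$ and form a set up to isomorphism.

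The proofs of Lemmas~\ref{extend} and~\ref{cut} and of Theorem~\ref{good} used only \ref{ringed}, (\ref{loc}) and stability under $\R j_*$. They therefore apply word for word to $\D_\qct(\FX)$, with ``torsion perfect'' in place of ``perfect''. The proof of Corollary~\ref{gen} does not, because $\CO_\FX$ need not be torsion. The next two lemmas supply a substitute for $\CO_\FX$. They follow the classical pattern of \cite{tt} and \cite{Ngd}, as do \cite[\S 6]{ajpv} and \cite{ajpv2}.
\end{cosa}

\begin{lem}\label{koszul}
Let $\FV = \spf(A)$ be as in \textup{(b)}, and let $\CK$ be the Koszul complex of $\CO_\FV$ on generators $t_1, \dots, t_r$ of $I$. Then $\CK$ is torsion perfect, and $\CK|_\FW$ generates $\D_\qct(\FW)$ for every open subset $\FW \subset \FV$.
\end{lem}

\begin{proof}
The first claim follows from (b). Let $j \colon \FW \to \FV$ be the inclusion and $0 \neq \CF \in \D_\qct(\FW)$. By (b) and (c), $M := \R\Gamma(\FV, \R j_*\CF)$ is nonzero and has $I$-power torsion homology. Hence $t_1$ does not act invertibly on $M$, and its cone has the same two properties. Repeating this with $t_2, \dots, t_r$, we obtain a nonzero complex, which is a shift of $\R\!\Hom(\CK|_\FW, \CF)$.
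\end{proof}

\begin{lem}\label{glue}
A torsion perfect complex $\CP$ on an open subset $\FU \subset \FX$ is a direct summand of the restriction of a torsion perfect complex on $\FX$.
\end{lem}

\begin{proof}
Adding one affine open subset at a time, we may assume that $\FX = \FU \cup \FV$ with $\FV$ affine. Put $\FW = \FU \cap \FV$. Let $\mathsf{E} \subset \D_\qct(\FW)$ be the full subcategory of objects isomorphic to restrictions of torsion perfect complexes on $\FV$. It is triangulated: $\FW$ is good in $\FV$, and in Lemma~\ref{extend} the cone of $b$ restricts to the cone of $a$. It generates by Lemma~\ref{koszul}. By (d), $\CP|_\FW \oplus \CP' \in \mathsf{E}$ for some $\CP'$. The cone of the endomorphism $0 \oplus \id$ of this object is $\CG|_\FW$, where $\CG := \CP \oplus \CP[1]$. So $\CG|_\FW \cong \CE|_\FW$ for a torsion perfect complex $\CE$ on $\FV$.

Let $u$, $v$, $w$ be the inclusions of $\FU$, $\FV$, $\FW$ in $\FX$. Using this isomorphism and the restriction maps, form a triangle
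\[
\widetilde{\CP} \lto \R u_*\CG \oplus \R v_*\CE \lto \R w_*(\CG|_\FW) \overset{+}{\lto}.
\]
On $\FU$ the map $\R v_*\CE \to \R w_*(\CG|_\FW)$ is an isomorphism, so $\widetilde{\CP}|_\FU \cong \CG$. Symmetrically, $\widetilde{\CP}|_\FV \cong \CE$. Thus $\widetilde{\CP}$ is as required.
\end{proof}

\begin{thm}
For a noetherian formal scheme $\FX$, the category $\D_\qct(\FX)$ is an algebraic stable homotopy category. It is unital if and only if $\FX$ is an ordinary scheme.
\end{thm}

\begin{proof}
Let $0 \neq \CF \in \D_\qct(\FX)$, and choose an affine open subset $\FV$ with $\CF|_\FV \neq 0$. By Lemmas~\ref{koszul} and~\ref{glue}, there is a nonzero morphism $\CP|_\FV \to \CF|_\FV$ with $\CP$ torsion perfect on $\FX$. Lemma~\ref{extend} turns it into a nonzero morphism from a torsion perfect complex to $\CF$. So the torsion perfect complexes generate. By \ref{facts}(a) and \ref{transfer}, Proposition~\ref{formal} applies and gives the first assertion.

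If $\FX$ is a scheme, the unit is $\CO_\FX$, which is compact. Conversely, suppose that $\CS$ is compact. By (d), it is a direct summand of a torsion perfect complex $\CP$. Let $\FV = \spf(A)$ be an affine open subset and $I = \Gamma(\FV,\CI)$. The identity of $\CP|_\FV$ lies in the torsion module $\h^0(\FV, \CP^\vee \otimes \CP)$, so it is killed by some $I^m$. Then $I^m$ acts as zero on $\CF|_\FV \cong (\CS \otimes \CF)|_\FV$ for every $\CF \in \D_\qct(\FX)$. Taking $\CF = \CO_\FX/\CI^{m+1}$ gives $I^m = I^{m+1}$, whence $I^m = 0$ because $A$ is $I$-adically separated. Thus $\FX$ is a scheme.
\end{proof}

\begin{thebibliography}{AJPV2}

\bibitem[AJL]{dfs} Alonso Tarr\'{\i}o, L.; Jerem\'{\i}as L\'opez, A.; Lipman, J.: Duality and flat base change on formal schemes. \textit{Contemp. Math.} \textbf{244} (1999), 3--90.

\bibitem[AJPV1]{ajpv} Alonso Tarr\'{\i}o, L.; Jerem\'{\i}as L\'opez, A.; P\'erez Rodr\'{\i}guez, M.; Vale Gonsalves, M. J.: The derived category of quasi-coherent sheaves and axiomatic stable homotopy. \textit{Adv. Math.} \textbf{218} (2008), 1224--1252. arXiv:0706.0493.

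\bibitem[AJPV2]{ajpv2} Alonso Tarr\'{\i}o, L.; Jerem\'{\i}as L\'opez, A.; P\'erez Rodr\'{\i}guez, M.; Vale Gonsalves, M. J.: On the existence of a compact generator on the derived category of a noetherian formal scheme. arXiv:0905.2063.

\bibitem[AJS]{AJSB} Alonso Tarr\'{\i}o, L.; Jerem\'{\i}as L\'opez, A.; Souto Salorio, M. J.: Bousfield localization on formal schemes. \textit{J. Algebra} \textbf{278} (2004), 585--610.

\bibitem[B]{bal} Balmer, P.: Supports and filtrations in algebraic geometry and modular representation theory. \textit{Amer. J. Math.} \textbf{129} (2007), 1227--1250.

\bibitem[BN]{BN} B\"okstedt, M.; Neeman, A.: Homotopy limits in triangulated categories. \textit{Compositio Math.} \textbf{86} (1993), 209--234.

\bibitem[BV]{bb} Bondal, A.; Van den Bergh, M.: Generators and representability of functors in commutative and noncommutative geometry. \textit{Mosc. Math. J.} \textbf{3} (2003), 1--36.

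\bibitem[HR]{hr} Hall, J.; Rydh, D.: Perfect complexes on algebraic stacks. \textit{Compositio Math.} \textbf{153} (2017), 2318--2367.

\bibitem[HPS]{hps} Hovey, M.; Palmieri, J. H.; Strickland, N. P.: Axiomatic stable homotopy theory. \textit{Mem. Amer. Math. Soc.} \textbf{128} (1997), no. 610.

\bibitem[L]{LDC} Lipman, J.: Notes on derived functors and Grothendieck duality. In \textit{Foundations of Grothendieck duality for diagrams of schemes}, Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[N1]{Ntty} Neeman, A.: The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{25} (1992), 547--566.

\bibitem[N2]{Ngd} Neeman, A.: The Grothendieck duality theorem via Bousfield's techniques and Brown representability. \textit{J. Amer. Math. Soc.} \textbf{9} (1996), 205--236.

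\bibitem[N3]{Ntc} Neeman, A.: \textit{Triangulated categories}. Ann. of Math. Studies \textbf{148}, Princeton University Press, 2001.

\bibitem[R]{rou} Rouquier, R.: Dimensions of triangulated categories. \textit{J. K-Theory} \textbf{1} (2008), 193--256.

\bibitem[Sp]{S} Spaltenstein, N.: Resolutions of unbounded complexes. \textit{Compositio Math.} \textbf{65} (1988), 121--154.

\bibitem[Stacks]{sp} The Stacks Project Authors: \textit{The Stacks Project}. \texttt{stacks.math.columbia.edu}.

\bibitem[Str]{str} Strickland, N. P.: Axiomatic stable homotopy. In \textit{Axiomatic, enriched and motivic homotopy theory}, Kluwer, 2004, 69--98.

\bibitem[TT]{tt} Thomason, R. W.; Trobaugh, T.: Higher algebraic $K$-theory of schemes and of derived categories. In \textit{The Grothendieck Festschrift}, Vol. III, Progr. Math. \textbf{88}, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
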